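\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\uuG}{\underline{\underline{G}}}
\newcommand{\uuBrPic}{\underline{\underline{\mathsf{BrPic}}}}
\newcommand{\ac}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
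\DeclareMathOperator{\Forget}{Forget}

\begin{document}
\title{Extending braided enrichments by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a fusion category enriched over a braided fusion category $\cV$, and let
$\cC\subseteq\cD$ be a $G$-graded extension. Jones, Morrison, Penneys, and Plavnik showed that
the compatible enrichments of $\cD$ correspond to lifts to an enriched Brauer-Picard 2-groupoid,
and also to $G$-equivariant structures on the enrichment $\cV\to Z(\cC)$. We give a short proof
of their theorem. Its only input is that the unit object is a retract of $x\otimes x^\vee$ for
$x\neq 0$. This yields a cancellation lemma with a one-line formula, which takes the place of the
structure theory of relative centers and module categories.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
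\section{Introduction}

The articles \cite{MP19,MPP18} describe monoidal categories enriched in a braided category $\cV$
by braided functors from $\cV$ to Drinfeld centers; see \cite{Del21} for the 2-categorical and
graded versions. Accordingly, for a braided fusion category $\cV$, a \emph{$\cV$-fusion category}
is a fusion category $\cC$ with a braided strong monoidal functor $\cF:\cV\to Z(\cC)$.

By work of Etingof, Nikshych, and Ostrik \cite{ENO10}, a $G$-graded extension $\cC\subseteq\cD$
comes with a monoidal 2-functor $\pi:\uuG\to\uuBrPic(\cC)$ and a braided categorical action of
$G$ on $Z(\cC)$. Jones, Morrison, Penneys, and Plavnik showed that either of these determines the
ways in which an enrichment of $\cC$ extends to $\cD$. In this article, we give a simpler proof of
their theorem.

\begin{thm}[{\cite[Thm.~1.1]{JMPP}}]
\label{thm:Main}
Let $(\cC,\cF)$ be a $\cV$-fusion category, and let $\cC\subseteq\cD$ be a $G$-graded extension of
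the underlying fusion category. There are canonical bijections between:
\begin{enumerate}
\item coherent extensions of the half-braidings of the objects $\cF(v)$, $v\in\cV$, from $\cC$ to $\cD$;
\item lifts of $\pi$ to the enriched Brauer-Picard 2-groupoid $\uuBrPic^\cV(\cC)$, up to homotopy;
\item monoidal functors $\widetilde\cF:\cV\to Z(\cC)^G$ with $\Forget_G\circ\widetilde\cF=\cF$.
\end{enumerate}
\end{thm}

The proof in \cite{JMPP} goes through the equivalence $Z(\cD)\cong Z_\cC(\cD)^G$ of Gelaki, Naidu,
and Nikshych \cite[Thm.~3.5]{GNN09}. That equivalence requires a $G$-crossed braided structure on
the relative center $Z_\cC(\cD)$, which is obtained from the Morita theory of the algebras
$x\otimes x^\vee$ \cite[Prop.~3.1]{GNN09}. One then locates $Z(\cC)^G$ in $Z(\cD)$ as a M\"uger
centralizer, and compares the resulting sets of lifts as truncated homotopy fibers.

We replace these steps by one observation. Choose $x\in\cD_g$ and $y\in\cD_{g^{-1}}$ such that $1$
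is a retract of $x\otimes y$. Every $m\in\cD_g$ is then a retract of $x\otimes(y\otimes m)$, and
$y\otimes m$ lies in $\cC$. Hence a right $\cC$-linear natural transformation
$a\otimes m\to b\otimes m$ on $\cD_g$ can be read off from its value at $x$, and it has the form
$f\otimes\id_m$ (Lemma \ref{lem:Cancel}). Cancelling $m$ turns the axioms of a half-braiding into
those of an equivariant structure, which gives $(1)\cong(3)$. The bijection $(1)\cong(2)$ is a
comparison of definitions. So that no work is hidden in the definition of the $G$-action, we also
construct the action from the same lemma.

Several ingredients have earlier sources. The formula \eqref{eq:Dictionary} relating half-braidings
to equivariant structures is the one in the proof of \cite[Thm.~3.5]{GNN09}. Lemma \ref{lem:Cancel}
is the full faithfulness of a functor shown to be an equivalence in the proof of
\cite[Prop.~3.1]{GNN09}; what we contribute is its direct proof, and the observation that it
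suffices. That proof is modeled on the Miyashita action for strongly graded rings
\cite{Miy70,OL10}, where one writes $1=\sum x_jy_j$ and sets $\ac gz=\sum x_jzy_j$. Turaev and
Virelizier \cite{TV13} construct the $G$-action by splitting idempotents, as we do, for pivotal
categories having an object of invertible dimension in each degree. The comparison in
Proposition \ref{prop:Strict} is that of \cite[\S4.1]{JMPP}.

For completeness, in \S\ref{sec:Obstruction} we also recover the obstruction sequence which
accompanies Theorem \ref{thm:Main}. Here $I:Z(\cC)\to Z(\cC)^G$ is the induction functor, with its
oplax monoidal structure.

\begin{thm}[{\cite[Thm.~1.2]{JMPP}}]
\label{thm:Sequence}
Suppose that $\cF\cong\ac g\cF$ as monoidal functors for every $g\in G$. Then there is an exact sequence
\[
1\longrightarrow\Aut_\otimes(\cF)\longrightarrow\Aut_\otimes(I\circ\cF)\longrightarrow G\longrightarrow 1
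\]
whose splittings correspond canonically to the elements of the sets in Theorem \ref{thm:Main}.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

This section only recalls the definitions of the three sets in Theorem \ref{thm:Main}. Our reference
for tensor categories is \cite{EGNO15}, and the ground field $\Bbbk$ is algebraically closed. We
suppress associators and unitors, write tensor products by juxtaposition, and let an object stand
for its identity morphism. Composition is always written $\circ$, so that $fm$ means
$f\otimes\id_m$.

The half-braiding of $z\in Z(\cC)$ is written $\sigma^z_c:cz\to zc$. Thus
\[
\sigma^z_{cc'}=(\sigma^z_c\,c')\circ(c\,\sigma^z_{c'}),
\qquad\qquad
\sigma^{zw}_c=(z\,\sigma^w_c)\circ(\sigma^z_c\,w),
\]
and the braiding $zw\to wz$ is $\sigma^w_z$. We fix an extension $\cD=\bigoplus_{g\in G}\cD_g$, with
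$\cD_e=\cC$ and all $\cD_g\neq0$. When working in $\cD$, we take $c\in\cC$, $m\in\cD_g$, and
$n\in\cD_h$. The tensorator of $\cF$ is $\varphi_{v,v'}:\cF(v)\cF(v')\to\cF(vv')$.

\subsection{Compatible enrichments}

Let $Z(\cD)_e\subseteq Z(\cD)$ be the full subcategory of objects whose underlying object lies in
$\cC$, and let $\Res:Z(\cD)_e\to Z(\cC)$ restrict half-braidings to $\cC$. As the grading is a direct
sum decomposition, an extension of $\sigma^z$ to a half-braiding with $\cD$ amounts to natural
isomorphisms $\eta_m:mz\to zm$, one on each $\cD_g$, such that
\begin{equation}
\label{eq:H}\tag{H}
\eta_c=\sigma^z_c
\qquad\text{and}\qquad
\eta_{mn}=(\eta_m\,n)\circ(m\,\eta_n).
\end{equation}

\begin{defn}
An element of the set (1) is a choice of such an extension $\eta^v$ for each $z=\cF(v)$, for which
the morphisms $\cF(f)$ and the tensorator and unit of $\cF$ are morphisms in $Z(\cD)$. Equivalently,
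it is a monoidal functor $\widetilde\cF:\cV\to Z(\cD)_e$ with $\Res\circ\widetilde\cF=\cF$.
\end{defn}

Such a functor is automatically braided, since $\Res$ is faithful and braided. The same applies in
(3). It also lands in the centralizer of the canonical $\Rep(G)\subseteq Z(\cD)$, as required in
\cite{JMPP}: objects of $\Rep(G)$ are sums of copies of $1$, and their half-braidings are trivial on
$\cC$.

\subsection{The action on the center}
\label{sec:ActionDef}

\begin{defn}
Let $z,w\in Z(\cC)$. A \emph{$g$-crossing} from $z$ to $w$ is a transformation $\eta_m:mz\to wm$,
natural in $m\in\cD_g$, such that
\begin{align}
\eta_{cm}&=(\sigma^w_c\,m)\circ(c\,\eta_m),\label{eq:L}\tag{L}\\
\eta_{mc}&=(\eta_m\,c)\circ(m\,\sigma^z_c).\label{eq:R}\tag{R}
\end{align}
In other words, it is a morphism $-\otimes z\Rightarrow w\otimes-$ of $\cC$-$\cC$ bimodule
endofunctors of $\cD_g$.
\end{defn}

The action of $G$ on $Z(\cC)$ is defined as follows \cite[\S3.1]{GNN09}, \cite[\S5]{ENO10}. The
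functor $z\mapsto\ac gz$ comes with invertible $g$-crossings
\[
\gamma_{m,z}:mz\longrightarrow\ac gz\,m
\]
which are natural in $z$. For $g=e$ we take the identity functor and $\gamma_{c,z}=\sigma^z_c$. The
structure isomorphisms $\psi:\ac g(zw)\to\ac gz\,\ac gw$, $\psi_0:\ac g1\to1$, and
$\mu_{g,h}:\ac g(\ac hz)\to\ac{gh}z$ are determined by
\begin{gather}
(\psi\,m)\circ\gamma_{m,zw}=(\ac gz\,\gamma_{m,w})\circ(\gamma_{m,z}\,w),
\qquad
(\psi_0\,m)\circ\gamma_{m,1}=\id_m,
\label{eq:Psi}\\
\gamma_{mn,z}=(\mu_{g,h}\,mn)\circ\kappa_{m,n},
\qquad\text{where}\quad
\kappa_{m,n}:=(\gamma_{m,\ac hz}\,n)\circ(m\,\gamma_{n,z}).
\label{eq:Mu}
\end{gather}
In particular, $\mu_{e,e}=\id$. We reprove the existence and uniqueness of these data in
\S\ref{sec:Construction}.

An object of $Z(\cC)^G$ is an object $z\in Z(\cC)$ with isomorphisms $u_g:\ac gz\to z$ in $Z(\cC)$
satisfying
\begin{equation}
\label{eq:E}\tag{E}
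u_{gh}\circ\mu_{g,h}=u_g\circ\ac g(u_h).
\end{equation}
Morphisms $f:(z,u)\to(z',u')$ satisfy $f\circ u_g=u'_g\circ\ac gf$. The tensor product has the
equivariant structure $(u_g\otimes u'_g)\circ\psi$, and the unit is $(1,\psi_0)$.

\subsection{The enriched Brauer-Picard 2-groupoid}

The monoidal 2-groupoid $\uuBrPic(\cC)$ consists of invertible $\cC$-$\cC$ bimodule categories,
bimodule equivalences, and bimodule natural isomorphisms, with product $\boxtimes_\cC$. The monoidal
2-functor $\pi$ sends $g$ to $\cD_g$. Its unit is the identity $\cC\to\cD_e$, its tensorator is
\[
M_{g,h}:\cD_g\boxtimes_\cC\cD_h\longrightarrow\cD_{gh},\qquad m\boxtimes n\longmapsto mn,
\]
and its 2-cells come from the associator and unitors of $\cD$. That $\pi$ takes values in
$\uuBrPic(\cC)$ \cite[Thm.~6.1]{ENO10} is presupposed by the statement of Theorem \ref{thm:Main}.
Our proof uses only these formulas.

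\begin{defn}[{\cite[\S4.1]{JMPP}}]
A \emph{centered structure} on a bimodule category $\cM$ is an isomorphism
$\eta^v_m:m\,\cF(v)\to\cF(v)\,m$, natural in $v\in\cV$ and $m\in\cM$, which satisfies \eqref{eq:L} and
\eqref{eq:R} for $z=w=\cF(v)$, as well as
\begin{equation}
\label{eq:T}\tag{T}
\eta^{vv'}_m\circ(m\,\varphi_{v,v'})
=(\varphi_{v,v'}\,m)\circ(\cF(v)\,\eta^{v'}_m)\circ(\eta^v_m\,\cF(v')).
\end{equation}
A bimodule functor $K$ is \emph{centered} if $K(\eta^v_m)=\eta^v_{K(m)}$, with the bimodule structure
of $K$ suppressed. The 2-groupoid $\uuBrPic^\cV(\cC)$ consists of invertible bimodule categories with
centered structures, centered equivalences, and \emph{all} bimodule natural isomorphisms. Its unit
is $(\cC,\sigma)$, and its product is $\boxtimes_\cC$ with
\begin{equation}
\label{eq:Product}
\eta^v_{m\boxtimes n}=(\eta^v_m\boxtimes n)\circ(m\boxtimes\eta^v_n).
\end{equation}
We write $U:\uuBrPic^\cV(\cC)\to\uuBrPic(\cC)$ for the forgetful monoidal 2-functor.
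\end{defn}

\begin{defn}
A \emph{lift} of $\pi$ is a monoidal 2-functor $\Pi:\uuG\to\uuBrPic^\cV(\cC)$ with a monoidal
equivalence $\alpha:U\circ\Pi\Rightarrow\pi$. It is \emph{strict} if $U\circ\Pi=\pi$ and $\alpha=\id$.
Two lifts are \emph{homotopic} if there is a monoidal equivalence $\tau:\Pi\Rightarrow\Pi'$ and an
invertible monoidal modification $\alpha'\circ U\tau\cong\alpha$. The set (2) is the set of homotopy
classes of lifts.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cancellation of homogeneous objects}

Fix $g\in G$. Choose $x\neq0$ in $\cD_g$, and let $y\in\cD_{g^{-1}}$ be its dual. The coevaluation
$1\to xy$ is nonzero by the zig-zag identity. Since $1$ is simple and $\cD$ is semisimple, it has a
left inverse. So we have
\begin{equation}
\label{eq:Retract}
i:1\to xy,\qquad p:xy\to1,\qquad p\circ i=\id_1.
\end{equation}

\subsection{The cancellation lemma}

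\begin{lem}
\label{lem:Cancel}
Let $a,b\in\cD$, and let $\theta_m:am\to bm$ be natural in $m\in\cD_g$, with $\theta_{mc}=\theta_m\,c$
for all $c\in\cC$. There is a unique $f:a\to b$ such that $\theta_m=fm$ for all $m\in\cD_g$. It is
invertible if and only if $\theta$ is.
\end{lem}
\begin{proof}
Every $f:a\to b$ satisfies $f=(bp)\circ(fxy)\circ(ai)$, so the only candidate is
\[
f:=(bp)\circ(\theta_x\,y)\circ(ai).
\]
Since $ym\in\cC$, we have $\theta_x\,ym=\theta_{xym}$. Naturality of $\theta$ with respect to
$pm:xym\to m$ now gives
\[
fm=(bpm)\circ\theta_{xym}\circ(aim)=\theta_m\circ(apm)\circ(aim)=\theta_m.
\]
If $\theta$ is invertible, then $\theta^{-1}$ yields an inverse of $f$, by uniqueness. The converse is
clear.
\end{proof}

In particular, if $fm=f'm$ for all $m\in\cD_g$, then $f=f'$. We call this \emph{cancelling} $m$. Doing
so twice cancels $mn$.

\begin{cor}
\label{cor:Crossings}
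Let $\gamma$ be an invertible $g$-crossing from $z$ to $w$, and let $w'\in Z(\cC)$. The formula
$\eta_m=(fm)\circ\gamma_m$ is a bijection from morphisms $f:w\to w'$ in $Z(\cC)$ to $g$-crossings
$\eta$ from $z$ to $w'$. Isomorphisms correspond to invertible crossings.
\end{cor}
\begin{proof}
Given a natural transformation $\eta_m:mz\to w'm$, set $\theta_m:=\eta_m\circ\gamma_m^{-1}$. As
$\gamma$ satisfies \eqref{eq:R}, $\eta$ satisfies \eqref{eq:R} exactly when $\theta_{mc}=\theta_m\,c$.
By Lemma \ref{lem:Cancel}, this means that $\theta_m=fm$ for a unique $f:w\to w'$ in $\cC$. As $\gamma$
satisfies \eqref{eq:L}, the condition \eqref{eq:L} for $\eta$ then reads
\[
(fcm)\circ(\sigma^w_c\,m)\circ(c\,\gamma_m)=(\sigma^{w'}_c\,m)\circ(cfm)\circ(c\,\gamma_m).
\]
After removing $c\,\gamma_m$ and cancelling $m$, this says that $f$ is a morphism in $Z(\cC)$.
\end{proof}

\subsection{Construction of the action}
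\label{sec:Construction}

A reader who takes the action in Theorem \ref{thm:Main} as given may go directly to
\S\ref{sec:Proof}.

\begin{prop}
\label{prop:Action}
The data of \S\ref{sec:ActionDef} exist, are unique up to a unique isomorphism compatible with
$\gamma$, and form a braided categorical action.
\end{prop}
\begin{proof}
\underline{Step 1:} \emph{The crossings.} For $z\in Z(\cC)$, define
\[
s_m:=(x\,\sigma^z_{ym})\circ(imz):mz\to xzym,
\qquad
r_m:=(pmz)\circ(x\,\sigma^z_{ym})^{-1}:xzym\to mz.
\]
Then $r_m\circ s_m=\id$, and multiplicativity of $\sigma^z$ gives
\[
s_{mc}=(s_m\,c)\circ(m\,\sigma^z_c),\qquad r_{mc}=(m\,\sigma^z_c)^{-1}\circ(r_m\,c).
\]
By Lemma \ref{lem:Cancel}, $s_m\circ r_m=\epsilon m$ for an endomorphism $\epsilon$ of $xzy\in\cC$,
which is idempotent by cancellation. Split it as $\epsilon=j\circ q$ with $q\circ j=\id_w$. Then
$\gamma_m:=(qm)\circ s_m:mz\to wm$ satisfies \eqref{eq:R} and has inverse $r_m\circ(jm)$.

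By \eqref{eq:R}, Lemma \ref{lem:Cancel} applies to $\gamma_{cm}\circ(c\,\gamma_m)^{-1}:cwm\to wcm$. It
gives isomorphisms $\sigma^w_c:cw\to wc$ for which \eqref{eq:L} holds. They are natural in $c$ by
cancellation. Applying \eqref{eq:L} to $(cc')m=c(c'm)$ and cancelling $m$ shows that they form a
half-braiding. We set $\ac gz:=(w,\sigma^w)$ and $\gamma_{m,z}:=\gamma_m$.

\smallskip
\underline{Step 2:} \emph{The structure maps.} For $f:z\to z'$ in $Z(\cC)$, apply Corollary
\ref{cor:Crossings} to the crossing $\gamma_{m,z'}\circ(mf)$ to define $\ac gf$. Apply it to the
crossings $(\ac gz\,\gamma_{m,w})\circ(\gamma_{m,z}\,w)$ and $\id_m$ to define $\psi$ and $\psi_0$.

For $\mu$, set $\theta_{m,n}:=\gamma_{mn,z}\circ\kappa_{m,n}^{-1}$. By \eqref{eq:R} we have
$\theta_{m,nc}=\theta_{m,n}\,c$, so $\theta_{m,n}=\theta'_m\,n$ by Lemma \ref{lem:Cancel}. By
\eqref{eq:R} and \eqref{eq:L},
\[
\kappa_{mc,n}=(\gamma_{m,\ac hz}\,cn)\circ(m\,\sigma^{\ac hz}_c\,n)\circ(mc\,\gamma_{n,z})=\kappa_{m,cn},
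\]
and hence $\theta_{mc,n}=\theta_{m,cn}$. Cancelling $n$, we find that $\theta'$ is natural and that
$\theta'_{mc}=\theta'_m\,c$. So $\theta'_m=\mu_{g,h}\,m$ for an isomorphism $\mu_{g,h}$, which is
\eqref{eq:Mu}. Both $\gamma_{mn,z}$ and $\kappa_{m,n}$ satisfy \eqref{eq:L} in $m$, so $\mu_{g,h}$ is a
morphism in $Z(\cC)$, as in the proof of Corollary \ref{cor:Crossings}.

\smallskip
\underline{Step 3:} \emph{The axioms.} These follow from \eqref{eq:Psi} and \eqref{eq:Mu} by
cancellation. The two maps in the associativity axiom for $\psi$ both carry $\gamma_{m,zz'z''}$ to the
composite which moves $m$ past $z,z',z''$ in turn. The two maps in the associativity axiom for $\mu$
both carry the composite which moves $l,n,m$ past $z$ in turn to $\gamma_{mnl,z}$. The two maps
$\ac g(\ac hz)\,\ac g(\ac hw)\to\ac{gh}(zw)$ in the monoidality axiom for $\mu$ both carry the
composite of the four crossings of $m,n$ with $z,w$ to $\gamma_{mn,zw}$. Functoriality, naturality,
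and unitality are checked in the same way. Naturality of $\gamma_{-,w}$ with respect to
$\gamma_{m,z}$, expanded by \eqref{eq:L} and \eqref{eq:R}, gives
$\sigma^{\ac gw}_{\ac gz}\circ\psi=\psi\circ\ac g(\sigma^w_z)$, so the action is braided.

Finally, by Corollary \ref{cor:Crossings}, two choices of $(\ac gz,\gamma_{-,z})$ differ by a unique
isomorphism compatible with $\gamma$. By cancellation, these isomorphisms are natural and intertwine
$\psi$, $\psi_0$, and $\mu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending the enrichment to a fixed \texorpdfstring{$G$}{G}-extension}
\label{sec:Proof}

We now prove Theorem \ref{thm:Main}.

\subsection{Description by equivariant structures}

The bijection $(1)\cong(3)$ comes from a statement in which $\cV$ does not appear.

\begin{thm}
\label{thm:Iso}
The formula
\begin{equation}
\label{eq:Dictionary}
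\eta_m=(u_g\,m)\circ\gamma_{m,z}\qquad\qquad m\in\cD_g
\end{equation}
defines a strict monoidal isomorphism of categories $\Phi:Z(\cC)^G\to Z(\cD)_e$,
$(z,u)\mapsto(z,\eta)$, which is the identity on underlying morphisms and satisfies
$\Res\circ\Phi=\Forget_G$.
\end{thm}
\begin{proof}
Fix $z\in Z(\cC)$. By Corollary \ref{cor:Crossings}, \eqref{eq:Dictionary} is a bijection between
families of isomorphisms $u_g:\ac gz\to z$ in $Z(\cC)$ and families of invertible $g$-crossings from
$z$ to $z$. Every solution of \eqref{eq:H} is such a family of crossings, because \eqref{eq:L} and
\eqref{eq:R} are the cases of \eqref{eq:H} in which one factor lies in $\cC$. By \eqref{eq:Mu} and
naturality of $\gamma$ in $z$,
\begin{align*}
\eta_{mn}&=\big((u_{gh}\circ\mu_{g,h})\,mn\big)\circ\kappa_{m,n},\\
(\eta_m\,n)\circ(m\,\eta_n)&=\big((u_g\circ\ac g(u_h))\,mn\big)\circ\kappa_{m,n}.
\end{align*}
Cancelling $mn$, we see that the second equation in \eqref{eq:H} is equivalent to \eqref{eq:E}. The
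first says that $u_e=\id$, which follows from \eqref{eq:E} with $g=h=e$. Thus $\Phi$ is bijective on
objects.

For $f:z\to z'$ in $Z(\cC)$, we have
\[
(fm)\circ\eta_m=\big((f\circ u_g)\,m\big)\circ\gamma_{m,z},
\qquad
\eta'_m\circ(mf)=\big((u'_g\circ\ac gf)\,m\big)\circ\gamma_{m,z}.
\]
Cancelling $m$, we see that $f$ is a morphism in $Z(\cD)$ if and only if it is equivariant. Finally, by
\eqref{eq:Psi},
\[
(z\,\eta'_m)\circ(\eta_m\,z')=\Big(\big((u_g\otimes u'_g)\circ\psi\big)\,m\Big)\circ\gamma_{m,zz'},
\qquad
\id_m=(\psi_0\,m)\circ\gamma_{m,1},
\]
so $\Phi$ preserves tensor products and the unit.
\end{proof}

Composition with $\Phi$ is therefore a bijection from the set (3) to the set (1). It does not depend
on the choices in \eqref{eq:Retract}, which do not appear in \eqref{eq:Dictionary}.

\begin{remark}
We have used only that $\cD$ is a $G$-graded additive monoidal category which admits retractions
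\eqref{eq:Retract} for all $g$, and, to construct the action, that idempotents split in $\cC$. So
$(1)\cong(3)$ holds in this generality, for any group $G$ and any monoidal category $\cV$. No further
semisimplicity, rigidity, or finiteness is needed.
\end{remark}

\subsection{Description by monoidal 2-functors}

\begin{prop}
\label{prop:Strict}
Restricting half-braidings to the components $\cD_g$ is a bijection from the set \textup{(1)} to the
set of strict lifts of $\pi$.
\end{prop}
\begin{proof}
The 2-morphisms of $\uuBrPic^\cV(\cC)$ are subject to no condition. So a strict lift is just a
centered structure $\eta$ on each $\cD_g$ for which the unit $\cC\to\cD_e$ and all $M_{g,h}$ are
centered. By the universal property of $\boxtimes_\cC$, the condition on $M_{g,h}$ may be tested on the
objects $m\boxtimes n$. By \eqref{eq:Product}, these two conditions are exactly the two equations
\eqref{eq:H} for each $\eta^v$, and they include \eqref{eq:L} and \eqref{eq:R}.

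The remaining axioms of a centered structure are naturality in $v$ and \eqref{eq:T}. They say that
the $\cF(f)$ and the $\varphi_{v,v'}$ are morphisms in $Z(\cD)$. The unit of $\cF$ is then one as well:
if we use it to identify $\cF(1)$ with $1$, then \eqref{eq:T} makes $\eta^1_m$ an invertible
idempotent, so $\eta^1_m=\id_m$.
\end{proof}

\begin{prop}
\label{prop:Homotopy}
Every lift of $\pi$ is homotopic to exactly one strict lift.
\end{prop}
\begin{proof}
We use transport of structure. If $K:\cM\to\cN$ is a bimodule equivalence and $\cM$ is centered, then
$\eta^v_{K(m)}:=K(\eta^v_m)$ defines the unique centered structure on $\cN$ for which $K$ is centered.
Indeed, natural transformations on $\cN$ may be defined and compared on the objects $K(m)$. The
equation defining a centered functor is preserved by composition, by $\boxtimes_\cC$, by bimodule
natural isomorphisms, and by passing to a quasi-inverse.

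Given a lift $(\Pi,\alpha)$, transport the centered structure of $\Pi(g)$ to $\cD_g$ along $\alpha_g$.
Write $\Pi_{g,h}$ and $\Pi_0$ for the tensorator and unit of $\Pi$. Since $\alpha$ is monoidal, there
are bimodule natural isomorphisms
\[
M_{g,h}\circ(\alpha_g\boxtimes_\cC\alpha_h)\cong\alpha_{gh}\circ\Pi_{g,h},
\qquad\qquad
\id_\cC\cong\alpha_e\circ\Pi_0.
\]
Hence $M_{g,h}$ and the unit of $\pi$ are centered, and we obtain a strict lift $\Pi'$. As each
$\alpha_g$ is centered, $\alpha$ itself is a homotopy from $(\Pi,\alpha)$ to $(\Pi',\id)$.

If two strict lifts are homotopic, then each $\id_{\cD_g}$ is isomorphic to a functor $\tau_g$ which is
centered from the first structure to the second. So $\id_{\cD_g}$ is centered, and the two structures
are equal.
\end{proof}

Propositions \ref{prop:Strict} and \ref{prop:Homotopy} give $(1)\cong(2)$, which completes the proof of
Theorem \ref{thm:Main}. \qed

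%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstruction to an equivariant lift}
\label{sec:Obstruction}

This section is not needed for Theorem \ref{thm:Main}. The argument is that of \cite[\S5]{JMPP} and
\cite[\S3]{BJLP19}, shortened by using the adjunction throughout.

Recall that $I(z)=\bigoplus_g\ac gz$ is left adjoint to $\Forget_G$: an equivariant morphism out of
$I(z)$ is the same as its restriction to the summand $z$. The morphism $I(z)\to I(z')$ corresponding to
$\lambda:z\to\ac gz'$ has components $\mu_{k,g}\circ\ac k\lambda:\ac kz\to\ac{kg}z'$. The oplax monoidal
structure of $I$ is given by $\psi$ on the diagonal summands, and by $\psi_0$ on each summand of
$I(1)$.

\begin{proof}[Proof of Theorem \ref{thm:Sequence}]
By adjunction, a natural endomorphism of $I\circ\cF$ is a family of natural transformations
$\lambda^g:\cF\Rightarrow\ac g\cF$. With the structure isomorphisms of $\cF$ and $\ac g\cF$ suppressed,
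it is monoidal if and only if
\[
\lambda^g_v\otimes\lambda^h_{v'}=\delta_{g,h}\,\lambda^g_{vv'}
\qquad\text{and}\qquad
\sum_{g}\lambda^g_1=1.
\]
The scalars $\lambda^g_1\in\Bbbk$ are then orthogonal idempotents with sum $1$, so $\lambda^g_1=1$ for
exactly one $g$. Taking $v=1$ shows that $\lambda^h=0$ for $h\neq g$. Thus $\Aut_\otimes(I\circ\cF)$
consists of the pairs $(g,\lambda)$, where $\lambda:\cF\Rightarrow\ac g\cF$ is a monoidal natural
isomorphism, and the product is
\[
(g,\lambda)\circ(h,\lambda')=(hg,\ \mu_{h,g}\circ\ac h\lambda\circ\lambda').
\]
So $(g,\lambda)\mapsto g^{-1}$ is a homomorphism with kernel $\Aut_\otimes(\cF)$, and it is surjective by
hypothesis.

A section $g^{-1}\mapsto(g,\lambda^g)$ is a homomorphism exactly when
$\lambda^{hg}=\mu_{h,g}\circ\ac h(\lambda^g)\circ\lambda^h$. This is \eqref{eq:E} for
$u_g:=(\lambda^g_v)^{-1}$, for all $v$. Naturality and monoidality of the $\lambda^g$ say that the
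$\cF(f)$ and the tensorator and unit of $\cF$ are equivariant. Hence splittings are the same as
elements of the set (3).
\end{proof}

\end{document}
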